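\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[nointegrals]{wasysym}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}

\newtheorem*{MainRes}{Main Result}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Exa}{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\reach}[1]{\overset{#1}{\leadsto}}
\newcommand{\Open}{\textsf{Open}}
\newcommand{\Merge}{\textsf{Merge}}
\newcommand{\Pop}{\textsf{Pop}}
\newcommand{\Find}{\textsf{Find}}
\newcommand{\Next}{\textsf{Next}}
\newcommand{\NextNew}{\textsf{NextNew}}
\newcommand{\nil}{\textsf{nil}}

\title{Safe-Alternating DFS and SCCs on a Single Stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an alternating graph, each vertex belongs to one of two players, and the owner of the current vertex chooses the arc that a pebble takes next. A safe-alternating strongly-connected component is a maximal set inside which the first player can force the pebble from any vertex to any other.

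Comin and Rizzi proved that these components, and a corresponding depth-first forest, can be computed in linear time on a RAM and in $O(n+m\alpha(m,n))$ time on a pointer machine. It follows that Update Games can be decided in linear time and Explicit McNaughton-M\"uller Games in quadratic time.

We give a short proof of their theorem. Our decomposition algorithm keeps a stack of vertex sets and contracts cycles, in the manner of the path-based algorithm for directed graphs. Its correctness is a three-case check of an invariant, with no search trees, lowest common ancestors or lowlinks. The depth-first forest is obtained from the same stack by changing the rule for merging.
\end{abstract}

\section{Introduction}\label{sect:intro}

Alternation~\cite{CKS81} lets a computation make both existential and universal choices. On a directed graph this becomes a game: Player~$\square$ moves a pebble out of the existential vertices, and Player~$\ocircle$ moves it out of the universal ones. The vertices from which Player~$\square$ can force a visit to a given target form its \emph{attractor}, which a backward search finds in linear time.

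Strong connectivity concerns all targets at once. Without an opponent it still takes linear time, either by Tarjan's lowlink algorithm~\cite{Tar72} or by contracting cycles along a search path~\cite{Pur70,Mun71,Dij76,CM96,Gab00}; see the survey~\cite{TZ}. With an opponent, one attractor computation per target costs $O(mn)$ time on a graph with $n$ vertices and $m$ arcs. Dinneen and Khoussainov~\cite{DK00} obtained this same bound for \emph{Update Games}, in which Player~$\square$ must visit every vertex infinitely often. These games are the main subroutine of Horn's algorithm for Explicit McNaughton-M\"uller Games~\cite{Horn08}.

Comin and Rizzi~\cite{CR} introduced safe-alternating strongly-connected components (safe-$\alpha$SCCs) and computed them in linear time, which speeds up both applications. Their proof follows the lowlink approach. It builds a search forest with four types of arcs, attaches universal vertices at lowest common ancestors, and defines an alternating lowlink. It then modifies the search so that components become subtrees, and relates the forest to a component stack through three inductive lemmas. Linear time comes from incremental-tree set union~\cite{GT85}.

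Here we follow the contraction approach. We keep a stack of sets, each already known to be safely strongly connected, and ask whether some other remaining vertex can be forced into the top set in one move. Such a vertex either extends the stack or closes a cycle. If there is none, the top set is a component.

\subsection{Results and Organization}\label{sect:results}

We prove the theorem of~\cite{CR}, with different algorithms.

\begin{MainRes}
Given an alternating graph with $n$ vertices and $m$ arcs, its safe-$\alpha$SCCs and a safe-alternating depth-first forest can be computed deterministically in $O(n+m)$ time on a RAM, and in $O(n+m\alpha(m,n))$ time on a pointer machine, using $O(n+m)$ space. Here $\alpha(\cdot,\cdot)$ is the inverse Ackermann function.
\end{MainRes}

\begin{Cor}\label{cor:UG}
The winner of an Update Game can be found in $O(n+m)$ time.
\end{Cor}

\begin{Cor}\label{cor:MMG}
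The winner of an Explicit McNaughton-M\"uller Game $(\A,\F)$ can be found in $O\big(|\F|\cdot(|\A|+|\F|)\big)$ time.
\end{Cor}

Section~\ref{sect:ascc} defines the components and derives the corollaries. Section~\ref{sect:dfs} introduces the stack, constructs the forest (Theorem~\ref{thm:dfs}) and bounds the cost of the stack operations. Section~\ref{sect:scc} gives the decomposition (Theorem~\ref{thm:scc}). The two theorems together are the Main Result. They are independent of each other, so a reader who wants only the decomposition can skip Section~\ref{sect:forest}. Section~\ref{sect:related} gives the origins of the ideas used.

The proof of the Main Result for RAMs is self-contained. As in~\cite{CR}, the pointer-machine bound uses Tarjan's analysis of union-find, and Corollary~\ref{cor:MMG} uses Horn's reduction.

\subsection{Notation and Preliminaries}

An \emph{alternating graph} $\A=(V,A,\langle V_\square,V_\ocircle\rangle)$ is a finite simple directed graph with a partition of $V$ into \emph{squares} $V_\square$ and \emph{circles} $V_\ocircle$. It is given by adjacency lists. We put $n=|V|$ and $m=|A|$, and write $N^{\mathrm{out}}(u)$ for the set of out-neighbours of $u$. Isolated vertices can be set aside in $O(n)$ time, so in the time analysis we assume $n\le 2m$. RAM words have $\Omega(\log n)$ bits.

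A \emph{play} is a walk that is infinite or ends at a vertex with no outgoing arc. A \emph{strategy} for a player chooses the next arc at that player's vertices, as a function of the walk so far.

In a rooted forest, $\pi(u)$ is the parent of $u$, and $T_v$ is the set of descendants of $v$, including $v$. The \emph{lowest common ancestor (LCA)} of a nonempty set $S$ is the deepest $v$ with $S\subseteq T_v$.

\section{Alternating Strongly-Connected Components}\label{sect:ascc}

\subsection{Safe-Alternating Reachability}

\begin{Def}[\cite{CR}]
Let $u,v\in U\subseteq V$. We write $u\reach{U}v$ if Player~$\square$ has a strategy under which every play from $u$ visits $v$ and stays in $U$ until it first does so.
\end{Def}

This relation is reflexive on $U$. It is transitive, since strategies can be played one after the other, and it is preserved when $U$ is enlarged. The algorithms will only look one move ahead.

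\begin{Def}
A set $X\subseteq V$ \emph{attracts} a vertex $u$ if either $u$ is a square with an out-neighbour in $X$, or $u$ is a circle with $\emptyset\ne N^{\mathrm{out}}(u)\subseteq X$.
\end{Def}

In other words, Player~$\square$ can ensure that the move from $u$ enters $X$. Hence
\begin{equation}\label{eq:step}
\text{if $X$ attracts $u\in U$, and $x\reach{U}v$ for every $x\in X$, then $u\reach{U}v$.}
\end{equation}
We need one fact in the converse direction.

\begin{Lem}\label{lem:enter}
If $u\reach{U}v$, where $u\notin X$ and $v\in X$, then $X$ attracts some vertex of $U\setminus X$.
\end{Lem}
\begin{proof}
Otherwise no square of $U\setminus X$ has an arc into $X$, and whenever Player~$\ocircle$ moves from $U\setminus X$ he can avoid $X$. If he does so, the pebble never passes directly from $U\setminus X$ to $X$. But every walk from $u$ to $v$ within $U$ contains such a move.
\end{proof}

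\subsection{Safe-Alternating Strongly-Connected Components}

\begin{Def}[\cite{CR}]
A set $U\subseteq V$ is \emph{safe-alternating strongly connected}, or just \emph{safe}, if $u\reach{U}v$ for all $u,v\in U$. The \emph{safe-$\alpha$SCCs}, or just \emph{components}, are the maximal safe sets.
\end{Def}

Singletons are safe. The union of two intersecting safe sets is safe, by transitivity through a common vertex. Therefore the components partition $V$.

\subsection{Applications to Update Games and McNaughton-M\"uller Games}

Player~$\square$ wins the \emph{Update Game} on $\A$ if he has a strategy under which every play, from any starting vertex, visits all vertices infinitely often.

\begin{proof}[Proof of Corollary~\ref{cor:UG}]
We may assume $n\ge2$. A winning strategy shows that $V$ is safe. Conversely, if $V$ is safe, Player~$\square$ wins by forcing visits to the vertices in a fixed cyclic order. So it suffices to compute the components and check that there is only one.
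\end{proof}

An \emph{Explicit McNaughton-M\"uller Game} consists of $\A$ and a list $\F=\{F_1,\dots,F_\ell\}$ of nonempty vertex sets. Player~$\square$ wins a play if the set of vertices visited infinitely often is on the list. The input sizes are $|\A|=n+m$ and $|\F|=\sum_i|F_i|$.

We use the following facts about Horn's algorithm~\cite{Horn08}.\footnote{Liang et al.~\cite{LKTX23}, who work with bipartite arenas, report a flaw in Horn's correctness argument and give another proof.} After a normalization that enlarges the input by a constant factor, it decides the game with at most one round for each $F_i$. A round adds at most one auxiliary vertex, and auxiliary vertices are pairwise non-adjacent. The round for $F_i$ solves at most one Update Game, on the subgraph induced by $F_i$ and some auxiliary vertices. The other work consists of inclusion tests between listed sets and deletions of attractors.

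\begin{proof}[Proof of Corollary~\ref{cor:MMG}]
The game for $F_i$ has size $O(|\A|+\ell|F_i|)$. By Corollary~\ref{cor:UG}, building and solving all these games takes $O(\ell(|\A|+|\F|))$ time. The inclusion tests and the new vertex cost $O(|\A|+|\F|)$ per round. Deleting attractors costs, in total, time linear in the size $O(|\A|+\ell n)$ of the extended graph. Since $\ell\le|\F|$, the bound follows.
\end{proof}

\section{Safe-Alternating Depth-First Search}\label{sect:dfs}

\subsection{A Stack of Blocks}\label{sect:stack}

At any time each vertex is \emph{new}, \emph{live} or \emph{done}; initially all are new. The live vertices are partitioned into \emph{blocks} $B_1,\dots,B_k$, which form a stack with $B_k$ on top. Three operations change this state.
\begin{itemize}
\item $\Open(v)$ makes a new vertex $v$ live and pushes the block $\{v\}$.
\item $\Merge$ replaces the top two blocks by their union.
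\item $\Pop$ removes the top block and makes its vertices done.
\end{itemize}
All three preserve the following order property:
\begin{equation}\label{eq:order}
\text{if $i<j$, every vertex of $B_i$ was opened before every vertex of $B_j$.}
\end{equation}
The \emph{leader} of a block is its earliest opened vertex. A \emph{candidate} is a vertex that is attracted by the top block, lies outside it, and is not done. There are three queries.
\begin{itemize}
\item $\Find(x)$ returns the block of a live vertex $x$.
\item $\Next$ returns a candidate, or $\nil$ if there is none.
\item $\NextNew$ returns a candidate that is new, or $\nil$ if there is none.
\end{itemize}

\begin{Lem}\label{lem:cost}
Any on-line sequence of $O(n)$ of these operations and queries that uses only one of $\Next$ and $\NextNew$ can be executed within the time and space bounds of the Main Result.
\end{Lem}

We prove this in Section~\ref{sect:impl}.

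\subsection{The Search and Its Forest}\label{sect:forest}

Algorithm~\ref{algo:dfs} advances to a new candidate whenever there is one, and otherwise retreats.

\begin{algorithm}[ht]
\caption{Safe-alternating DFS}\label{algo:dfs}
\DontPrintSemicolon
\While{some vertex is new}{
  $\Open(v)$ for a new vertex $v$, a square if possible; $v$ is the root of a new tree\;
  \While{the stack is not empty}{
    $p\leftarrow$ the leader of the top block; \ $u\leftarrow\NextNew$\;
    \lIf{$u\ne\nil$}{$\pi(u)\leftarrow p$; \ $\Open(u)$}
    \lElseIf{there are at least two blocks}{declare $p$ closed; \ $\Merge$}
    \lElse{declare $p$ closed; \ $\Pop$}
  }
}
\end{algorithm}

By a \emph{safe-alternating depth-first forest} we mean a spanning forest, with an order of opening, that has the three properties below. The first two are the reachability guarantee and the attachment rules of~\cite{CR}. The third is the alternating form of the white-path theorem for depth-first search (see~\cite{TZ}).

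\begin{Thm}\label{thm:dfs}
Within the bounds of the Main Result, Algorithm~\ref{algo:dfs} builds a spanning forest such that:
\begin{enumerate}
\item[(a)] $u\reach{T_v}v$ for every $v$ and every $u\in T_v$;
\item[(b)] the parent of a non-root square is one of its out-neighbours, and the parent of a non-root circle is the LCA of its out-neighbours;
\item[(c)] $T_v=\{u\in W_v\mid u\reach{W_v}v\}$ for every $v$, where $W_v$ is the set of vertices that are new just before $v$ is opened.
\end{enumerate}
\end{Thm}
\begin{proof}
Each vertex is opened once and closed once, so Lemma~\ref{lem:cost} gives the bounds. Every step preserves two facts: the leader of each block above $B_1$ is a child of the leader below it, and each block consists of its leader and the subtrees of the leader's closed children. Thus, when $v$ is closed, the top block is $T_v$. It contains exactly $v$ and the vertices opened since $v$, and
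\begin{equation}\label{eq:closed}
\text{when $v$ is closed, $T_v$ attracts no new vertex.}
\end{equation}

(a) Just before $u\in T_v\setminus\{v\}$ is opened, it is attracted by the top block, which is a set of earlier vertices of $T_{\pi(u)}\subseteq T_v$. Apply~\eqref{eq:step} and induction on the order of opening.

(b) The block that attracts $u$ consists of $\pi(u)$ and the subtrees $T_c$ of its closed children. By~\eqref{eq:closed}, no such $T_c$ attracts $u$. So if $u$ is a square, its out-neighbour in the block is $\pi(u)$. If $u$ is a circle, its out-neighbours all lie in the block but not all in one $T_c$, so their LCA is $\pi(u)$.

(c) The inclusion $\subseteq$ follows from (a) and $T_v\subseteq W_v$. When $v$ is closed, all vertices of $W_v\setminus T_v$ are new, so $T_v$ attracts none of them. Lemma~\ref{lem:enter} gives the other inclusion.
\end{proof}

The arc types of~\cite{CR} can be read off this forest. The arcs leaving non-root circles are the stalks. For an arc $(u,v)$ leaving a square, \eqref{eq:closed} shows that $u$ is opened before $v$ is closed. Hence $u$ is a descendant of $v$, or an ancestor of $v$, or is closed before $v$ is opened.

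\subsection{Finding Candidates by Disjoint Sets}\label{sect:impl}

A circle is attracted by a block only if the block contains all its out-neighbours. Because of~\eqref{eq:order}, it is enough to keep track of the earliest one. This device is taken from~\cite{All14,CR}.

\begin{proof}[Proof of Lemma~\ref{lem:cost}]
We first treat $\Next$. Call an arc $(u,x)$ \emph{ready} if
\begin{itemize}
\item $u$ is a square and $x$ has been opened; or
\item $u$ is a circle, all its out-neighbours have been opened, and $x$ was the first of them.
\end{itemize}
Call it \emph{spent} if $u$ is done, or $u$ and $x$ lie in the same block, or $u$ is a circle with a done out-neighbour. A ready arc stays ready, and a spent arc stays spent. We claim that
\begin{equation}\label{eq:ready}
\text{$u$ is a candidate if and only if some ready, unspent arc $(u,x)$ has $x\in B_k$.}
\end{equation}
If $u$ is a candidate, take for $x$ its earliest opened out-neighbour in $B_k$. Conversely, given such an arc, $u$ is neither done nor in $B_k$. If $u$ is a square, $B_k$ attracts it. If $u$ is a circle, its out-neighbours are all live and were opened no earlier than $x$, so they all lie in $B_k$ by~\eqref{eq:order}. This proves~\eqref{eq:ready}.

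\emph{Lists.} Each block stores its leader, a linked list of its vertices, and a linked list of ready arcs with head in the block. The latter includes all such arcs that are unspent. Each circle stores its first opened out-neighbour and counts those not yet opened.

$\Open(v)$ scans the arcs entering $v$, updates these fields, and so detects the arcs that become ready. Each such arc $(u,x)$ with $x$ live is appended to the list of $\Find(x)$. $\Merge$ concatenates lists. $\Pop$ marks the vertices of the top block as done and flags their in-neighbours, so whether an arc of the top list is spent can be tested with at most one $\Find$. $\Next$ discards spent arcs from the front of the top list. It then returns the tail of the first remaining arc, leaving that arc in place, or $\nil$ if none remains. This is correct by~\eqref{eq:ready}.

For $\NextNew$, also call an arc spent once its tail has been opened. This condition is permanent too, and~\eqref{eq:ready} then describes the new candidates.

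Each arc is inserted at most once and discarded at most once. The total cost is therefore $O(n+m)$, plus the cost of supporting $O(n+m)=O(m)$ calls to $\Find$.

\emph{$\Find$ on a pointer machine.} Keep the blocks as disjoint sets, with weighted union and path compression. For $q\ge n$, any $q$ finds and at most $n-1$ unions take $O(q\,\alpha(q,n))$ time~\cite{Tar75}. This gives the stated bound.

\emph{$\Find$ on a RAM.} Number the vertices $1,\dots,n$ as they are opened. Start with $R=\{0,\dots,n\}$. Just before each $\Merge$ or $\Pop$, delete from $R$ the number of the leader of the top block. Then $R$ always consists of $0$, the numbers of the current leaders, and the numbers not yet used. By~\eqref{eq:order}, a live vertex numbered $i$ belongs to the block whose leader is numbered $\max\{r\in R\mid r\le i\}$. The deletions and $q$ such queries take $O(n+q)$ time and $O(n)$ space. This is the static path case of~\cite{GT85}, and Appendix~\ref{app:pred} gives a short proof.
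\end{proof}

\section{Linear-Time Algorithm for Safe-Alternating SCCs}\label{sect:scc}

Algorithm~\ref{algo:scc} uses the same stack, but merges blocks only when they form a cycle.

\begin{algorithm}[ht]
\caption{Safe-alternating SCCs}\label{algo:scc}
\DontPrintSemicolon
\While{some vertex is new}{
  $\Open(v)$ for any new vertex $v$\;
  \While{the stack is not empty}{
    $u\leftarrow\Next$\;
    \lIf{$u=\nil$}{output the top block; \ $\Pop$}
    \lElseIf{$u$ is new}{$\Open(u)$}
    \lElse{repeat $\Merge$ until $\Find(u)$ is the top block}
  }
}
\end{algorithm}

\begin{Exa}
Take squares $a,b,d$, a circle $c$, and arcs $(a,b)$, $(b,a)$, $(c,a)$, $(c,b)$, $(d,c)$, $(a,d)$. Starting from $a$, the successive stacks, with the top on the right, are
\[
\{a\};\qquad \{a\}\{b\};\qquad \{a,b\};\qquad \{a,b\}\{c\};\qquad \{a,b\}\{c\}\{d\};\qquad \{a,b,c,d\}.
\]
The circle $c$ becomes a candidate only after $a$ and $b$ have been merged. If the arc $(a,b)$ is removed, $\{b\}$ is output as soon as it is pushed, and no block ever attracts $c$. All four components are then singletons, although the directed graph is still strongly connected.
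\end{Exa}

\begin{Thm}\label{thm:scc}
Within the bounds of the Main Result, Algorithm~\ref{algo:scc} outputs exactly the safe-$\alpha$SCCs of $\A$, each once.
\end{Thm}
\begin{proof}
At most $n$ blocks are pushed, and each $\Merge$ or $\Pop$ lowers the number of blocks by one. So the algorithm stops after $O(n)$ operations and queries, and Lemma~\ref{lem:cost} gives the bounds. At the end all vertices are done, so the output sets partition $V$. It remains to check that the following invariant holds between iterations:
\begin{enumerate}
\item[(I1)] every block is safe;
\item[(I2)] $B_{j-1}$ attracts some vertex of $B_j$, for $1<j\le k$;
\item[(I3)] every set output so far is a component.
\end{enumerate}
It holds initially, and there are three kinds of step.

\emph{Opening.} The new block is a singleton, hence safe. Either it is the only block, or its vertex was a candidate, which gives (I2).

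\emph{Merging.} The candidate $u$ lies in some $B_i$ with $i<k$, and the blocks $B_i,\dots,B_k$ are replaced by their union $U$. Let $B,B'$ be consecutive terms of the cyclic sequence
\[
B_k,\ B_{k-1},\ \dots,\ B_i,\ B_k.
\]
Then $B'$ attracts some $w\in B$: take $w=u$ for the last pair, and use (I2) for the others. For all $x\in B$ and $y\in B'$, (I1) and~\eqref{eq:step} give $x\reach{U}w\reach{U}y$. Going around the cycle shows that $U$ is safe. Since $U\supseteq B_i$, (I2) is preserved.

\emph{Output.} There is no candidate. By (I1), $B_k$ lies in a component $C$. By (I3), the done vertices form a union of components, so none of them is in $C$. If $C\ne B_k$, Lemma~\ref{lem:enter} with $U=C$ and $X=B_k$ shows that $B_k$ attracts a vertex of $C\setminus B_k$. That vertex is a candidate, a contradiction. Thus $B_k=C$, which gives (I3). Removing the top block preserves (I1) and (I2).
\end{proof}

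\section{Related and Future Works}\label{sect:related}

The notions of safe-alternating reachability and connectivity, the Main Result and its two corollaries are due to Comin and Rizzi~\cite{CR}.

When there are no circles, Algorithm~\ref{algo:scc} is the cycle-contraction algorithm of Purdom~\cite{Pur70} and Munro~\cite{Mun71}, run on the reversed graph. Linear-time versions of it appear in~\cite{Dij76,CM96,Gab00}, and our invariant is modelled on Gabow's presentation~\cite{Gab00}.

Contraction of forced cycles was already used for Update Games by Dinneen and Khoussainov~\cite{DK00}; see also~\cite{BDK01}. Liang, Khoussainov, Takisaka and Xiao~\cite{LKTX23} prove counterparts of Lemma~\ref{lem:enter} and of our merging step for bipartite games. They carry out the contractions by incremental maintenance of strong components, which gives superlinear bounds.

Allamigeon~\cite{All14} computes the terminal strong components of a directed hypergraph in almost linear time, by combining lowlinks with merging. Reading each circle $u$ as a hyperarc from $N^{\mathrm{out}}(u)$ to $u$, and reversing the other arcs, this also decides Update Games in almost linear time. He counts the visited tail vertices of a hyperarc and files it under the first of them. Our ready arcs are this device, which also underlies the ready stacks of~\cite{CR}. Discarding a circle with a done out-neighbour corresponds to rule (r3) of~\cite{CR}.

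The contribution here is to combine these ingredients so that the full decomposition follows from (I1)--(I3) alone, and set union is needed only on a fixed line of integers. We do not settle the questions left open in~\cite{CR}, among them whether linear time is possible on a pointer machine.

\section{Conclusion}

A stack of safe sets, each attracting a vertex of the next, is enough to compute the safe-$\alpha$SCCs. Cycles of such sets can be contracted, and a top set that attracts no other remaining vertex is a component. The order of the stack makes the search for attracted vertices take linear time overall.

\appendix
\section{Proof of the RAM Bound for \textsf{Find}}\label{app:pred}

The following fact and its two-level proof are standard~\cite{GT85}; see also~\cite{Itai06}.

\begin{Lem}
Start with $R=\{0,\dots,n\}$, where $n\ge1$. On a RAM, any on-line sequence of deletions of positive elements of $R$, mixed with $q$ queries for $\max\{r\in R\mid r\le i\}$ with $0\le i\le n$, takes $O(n+q)$ time and $O(n)$ space.
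\end{Lem}
\begin{proof}
Let $b=\lceil\log_2(n+1)\rceil$, and store the characteristic vector of $R$ in $t=\lceil(n+1)/b\rceil$ words of $b$ bits. Tabulate the highest set bit of every nonzero word in $O(2^b)=O(n)$ time. A \emph{run} is a nonzero word together with all the zero words immediately after it. Since $0\in R$, the runs partition the words. Each word points to a record holding the two ends of its run.

For a query $i$, mask out the bits above $i$ in its word. If a set bit remains, the highest one gives the answer. Otherwise take the run containing the preceding word; the highest set bit of its first word gives the answer. Both cases take constant time.

A deletion clears one bit. If the word becomes zero, join its run to the preceding run by redirecting the pointers of the shorter of the two. Each time a word is redirected, the length of its run at least doubles. So there are at most $t\log_2t\le tb=O(n)$ redirections in all.
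\end{proof}

\end{document}
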